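\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Prescribed poles and local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{goal}[thm]{Goal}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divi}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{abstract}
A regular function $f$ and a top degree form $\omega$ on a normal affine
variety define a topological zeta function at each point of $\{f=0\}$. Veys
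asked for forms such that the poles of these zeta functions induce the
monodromy eigenvalues of $f$, and nothing else. Such collections of forms were
found by N\'emethi and Veys on the plane and on certain surface singularities,
and by Cauwbergs and Veys on affine space.

We solve the problem on every normal affine variety, and in a localized
version. If $f$ is reduced, there is one form whose poles at each point induce
exactly the eigenvalues near that point. The orders of the poles also give the
sizes of the Jordan blocks, as long as these sizes are smaller than the
codimension of the locus where the blocks occur. For a polynomial over a number
field we obtain one form, over the same field, whose Igusa zeta functions
detect exactly the eigenvalues for almost all residue characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

N\'emethi and Veys~\cite{nv:10,nv:12} investigated, in dimension two, how the
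monodromy of a function can be recovered from zeta functions with differential
forms. Let $f$ be a germ of a function on $(\C^n,0)$. For an $n$-form $\omega$,
the local topological zeta function of $(f,\omega)$ is a rational function in a
variable $s$, and one says that a pole $s_0$ \emph{induces} the root of unity
$\ee(s_0):=\exp(2\pi\sqrt{-1}s_0)$. For the standard form
$dx=dx_1\wedge\dots\wedge dx_n$, the monodromy conjecture~\cite{dl:92} predicts
that each pole induces a monodromy eigenvalue of $f$. Usually few eigenvalues
arise in this way. Veys~\cite{vy:07} proved that all of them arise when $\omega$
varies, but his forms also produce unwanted poles. This led to the problem,
stated in~\cite[\S1.2]{nv:12}, of finding a collection of \emph{allowed} forms
such that
\begin{enumerate}[label=\rm(\roman*)]
\item\label{g1} for an allowed form, each pole induces an eigenvalue;
\item\label{g2} the standard form is allowed;
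\item\label{g3} each eigenvalue is induced by a pole for some allowed form.
\end{enumerate}
For plane curves the problem is solved in~\cite{nv:12}. Conditions \ref{g1} and
\ref{g2} together contain the monodromy conjecture, for which we refer
to~\cite{es:26,vy:24}. For polynomials in any number of variables, Cauwbergs
and Veys~\cite{cv:17} constructed a class of forms satisfying \ref{g1}
and~\ref{g3}.

\smallskip
This paper deals with \ref{g1} and \ref{g3} in three further settings. The
first is a singular ambient space. The problem is posed there
in~\cite[\S1.3]{nv:12}, and solved for surface singularities whose link is an
integral homology sphere, under a semigroup condition. Fonteyne and
Veys~\cite{fv:26} showed that the forms coming from generic linear projections
of a singular surface can violate~\ref{g1}.

The second comes from the model for the problem, namely the integrals
$\int|f|^{2s}\varphi$. Their poles are related to the monodromy point by point,
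and by a theorem of Barlet~\cite{ba:84} a Jordan block of size $k$ produces a
pole of order at least $k$. One would like a fixed finite list of algebraic
forms to record both where an eigenvalue occurs and how large its blocks are.
The third is the setting of Igusa zeta functions, also suggested
in~\cite[\S1.2]{nv:12}. There the form should not depend on the $p$-adic field.

\smallskip
We now state the results. Let $X$ be a normal affine complex variety of
dimension $n\geq2$, and let $f$ be a non-zero regular function with
$V:=f^{-1}(0)\neq\emptyset$. Let $S_{\lambda,k}$ be the closure of the set of
points of $V$ at which the local monodromy has a Jordan block with eigenvalue
$\lambda$ and size at least $k$. For $P\in V$, let $j_P(\lambda)$ be the largest
$k\geq1$ with $P\in S_{\lambda,k}$. Let $o_P(\omega,\lambda)$ be the highest
order of a pole inducing $\lambda$ of the topological zeta function of
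$(f,\omega)$ at $P$. Both numbers are $0$ if there is no such $k$ or no such
pole. We call $\lambda$ an \emph{eigenvalue near $P$} if $j_P(\lambda)>0$.

\begin{thm0}\label{thm:main}
Let $\mu$ be the largest multiplicity of a component of $\divi f$. There exist
regular $n$-forms $\omega_1,\dots,\omega_\mu$ on $X$ such that, for all $P\in V$
and $\lambda\in\C^*$, the number $o_P(\lambda):=\max_t o_P(\omega_t,\lambda)$
has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{main-a} It is positive if and only if $\lambda$ is an eigenvalue
near $P$.
\item\label{main-b} It is at most $k:=j_P(\lambda)$. It equals $k$ if $k\leq1$,
or if $P$ lies on a component of $S_{\lambda,k}$ of codimension greater than
$k$ in $X$.
\end{enumerate}
No list of fewer than $\mu$ forms satisfies \ref{main-a} at all points. If the
point $P$ is fixed, there is a single form $\omega$ with
$o_P(\omega,\lambda)=\min\{j_P(\lambda),n-1\}$ for all $\lambda$.
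\end{thm0}

For a finite extension $K$ of $\mathbb{Q}_p$, let $\mathfrak m_K$ be the maximal
ideal of its ring of integers.

\begin{thm0}\label{thm:padic}
Let $\Bbbk\subset\C$ be a number field, let $n\geq2$, and let
$0\neq f\in\Bbbk[x_1,\dots,x_n]$ vanish at the origin. There exist a non-zero
$g\in\Bbbk[x_1,\dots,x_n]$ and a finite set of prime numbers such that, for
every $p$ outside this set and every $p$-adic field $K\supset\Bbbk$, the real
parts of the poles of
\[
Z_K(s):=\int_{\mathfrak m_K\times\dots\times\mathfrak m_K}|f|^s\,|g|\,|dx|
\]
induce exactly the monodromy eigenvalues of $f$ near the origin.
\end{thm0}

Two limitations should be stressed. We prove nothing about
condition~\ref{g2}, and hence nothing about the monodromy conjecture itself.
Also, \ref{main-b} leaves open the case where the size $k\geq2$ of a block
reaches the codimension; poles of order $n$ and blocks of size $n$ are compared
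in~\cite{mtv}. Outside that case we show that the classes modulo $\Z$, the
orders and the supports of the poles can be prescribed almost freely, see
Proposition~\ref{prop:prescribe}. So the monodromy enters only through the
choice of the data.

\smallskip
Our forms are products of powers of \emph{hypercurvettes}. These hypersurfaces
were introduced in~\cite{vy:07}, together with two ideas that we use: solving
for the exponents by means of the matrix of their valuations, and studying a
residue as a function of the exponents. The name is from Artal and
Veys~\cite{av:25}, who prescribe in this way the orders of a rational function
along all exceptional components at once. Generic exponents also appear
in~\cite{bv}. We claim no novelty for the control of candidate poles by
congruences, cf.~\cite{vy:07,cv:17}. The main new point is a non-cancellation
result, Theorem~\ref{thm:nocancel}: one can arrange that every candidate pole
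is a pole, with its full expected order, at all points simultaneously.

\smallskip
In \S\ref{sec:settings} we fix the resolutions and hypercurvettes to be used.
In \S\ref{sec:zeta} we recall zeta functions and monodromy, and formulate the
goal. The divisors which will carry the required poles are built in
\S\ref{sec:special}. In \S\ref{sec:forms} we state Theorem~\ref{thm:nocancel}
and deduce Theorems~\ref{thm:main} and~\ref{thm:padic} from it. Its proof takes
up \S\ref{sec:proof}.

\section{Settings}\label{sec:settings}
\numberwithin{equation}{section}

Varieties are irreducible, and $X$, $f$ and $V$ are as in the introduction. A
\emph{form} is a regular $n$-form on $X$ which is not identically zero on the
smooth locus.

A \emph{resolution} of $(f,\omega)$ consists of a projective birational
morphism $\pi:Y\to X$, with $Y$ smooth, and a simple normal crossing divisor
$E=\bigcup_{i\in T}E_i$ containing the zeros of $\pi^*f$ and $\pi^*\omega$. Its
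\emph{numerical data} are given by
\[
\divi\pi^*f=\sum_{i\in T}N_iE_i,\qquad
\divi\pi^*\omega=\sum_{i\in T}(\nu_i-1)E_i.
\]
Thus $N_i\geq0$ and $\nu_i\geq1$. Strict transforms keep their names.

\begin{dfn}
A divisor $A$ on $Y$ is \emph{negative} if it is effective, supported on $E$,
and $\cO_Y(-A)$ is ample. It is \emph{very negative} if moreover $\cO_Y(-A)$ is
very ample. A resolution is \emph{admissible} if it has a negative divisor.
\end{dfn}

Since $X$ is affine, ample and $\pi$-ample mean the same. Admissibility is
preserved when $E$ is enlarged. It is also preserved when we blow up a smooth
center having normal crossings with $E$ and add the exceptional divisor $G$ to
$E$: if $A'$ is the pull-back of a negative divisor, then $cA'+G$ is negative
for $c\gg0$.

\begin{lemma}\label{lem:exist}
Let $W_1,\dots,W_r\subset V$ be closed subvarieties. Then $(f,\omega)$ has an
admissible resolution in which each $W_a$ is the image of a component of $E$.
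\end{lemma}

\begin{proof}
By~\cite{hi:64} there is a non-zero ideal $\mathfrak b$ on $X$ whose blow-up
$X_1$ is smooth; the sheaf $\mathfrak b\cO_{X_1}$ is ample. On $X_1$ consider
the product of the ideals generated by $\mathfrak b$, by $f$, by the equations
of the $W_a$, and by the local coefficients of $\omega$. Principalize it by
blow-ups with centers over its zero set, and let $E$ be the support of the
resulting normal crossing divisor. A suitable positive combination of the
divisor of $\mathfrak b$ and the pull-backs of the exceptional divisors is
negative. Finally $\pi^{-1}(W_a)$ is a union of components of $E$, and one of
them maps onto $W_a$.
\end{proof}

We use the following variant of the hypercurvettes of~\cite{vy:07,av:25}. Let
$A$ be very negative, and fix a finite dimensional space of sections of
$\cO_Y(-A)$ which embeds $Y$ as a locally closed subvariety of a projective
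space. As $X$ is normal, these sections are regular functions on $X$. For a
general one $h$ we write
\begin{equation}\label{eq:curvette}
\divi\pi^*h=A+H,
\end{equation}
and we call $h$, or $H$, a \emph{hypercurvette of class $A$}. Two properties
will be needed.
\begin{enumerate}[label=\rm(H\arabic*)]
\item\label{H1} By Bertini's theorem, finitely many hypercurvettes chosen one
after another are smooth and irreducible, and together with the components of
$E$ they are the distinct components of a simple normal crossing divisor.
\item\label{H2} By ampleness, any $k$ hypercurvettes have a common point on
each closed subvariety of dimension at least $k$ of a fiber of $\pi$.
\end{enumerate}

All this makes sense over a number field $\Bbbk$ when $X=\mathbb A^n_\Bbbk$.
Components are then taken over $\Bbbk$, and hypercurvettes can be chosen over
$\Bbbk$ because this field is infinite.

\section{Zeta functions and monodromy}\label{sec:zeta}

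For $I\subset T$ put
$E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{l\notin I}E_l$.

\begin{dfn}
The \emph{topological zeta function} of $(f,\omega)$ at $P\in V$ is
\begin{equation}\label{eq:zeta}
Z_P(f,\omega;s):=\sum_{I\subset T}\chi\bigl(E_I^\circ\cap\pi^{-1}(P)\bigr)
\prod_{i\in I}\frac1{\nu_i+N_is}.
\end{equation}
\end{dfn}

It does not depend on the resolution, see~\cite{dl:92,dl:98}
and~\cite[\S1.2]{nv:12}. The singularities of $X$ play no role here, since any
two resolutions are dominated by a third one. The numbers $-\nu_i/N_i$ with
$N_i>0$ are the \emph{candidate poles}.

The \emph{local monodromy} at $Q\in V$ acts on the cohomology of the Milnor
fiber at $Q$, that is, on the stalk cohomology of the nearby cycle complex
$\psi_f\C_X$. This complex is algebraically constructible and its monodromy is
quasi-unipotent; see~\cite[Chapters 4 and 6]{di}. We only need the following
consequences.
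\begin{enumerate}[label=\rm(M\arabic*)]
\item\label{M1} The sets $S_{\lambda,k}$ are Zariski closed. Finitely many of
them are non-empty, and for those $\lambda$ is a root of unity.
\item\label{M2} We have $S_{1,1}=V$, because the monodromy fixes the constant
functions on a Milnor fiber.
\item\label{M3} A component $D$ of $V$, of multiplicity $N_D$, lies in
$S_{\lambda,1}$ if and only if $\lambda^{N_D}=1$. Indeed, $X$ is smooth at a
general point of $D$, and there $f=x_1^{N_D}$ in analytic coordinates.
\end{enumerate}

\begin{example}\label{ex:cusp}
Let $f=y^2-x^3$ on $\C^2$. The eigenvalues near the origin are $1$ and
$\ee(\pm\frac16)$. The minimal embedded resolution has exceptional curves
$E_1,E_2,E_3$ with $N=2,3,6$. For $\omega=y^3\,dx\wedge dy$ they have
$\nu=5,9,14$, and
\[
Z_0(f,dx\wedge dy;s)=\frac{4s+5}{(s+1)(6s+5)},\qquad
Z_0(f,\omega;s)=\frac{5s+7}{4(s+1)(3s+7)}.
\]
The first function misses an eigenvalue. The pole $-\frac73$ of the second one
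induces no eigenvalue.
\end{example}

Rather than follow the monodromy through a resolution, we will prescribe the
poles directly.

\begin{dfn}
A \emph{prescription} is a finite list of triples $(W,\lambda,k)$, where
$W\subset V$ is a closed subvariety, $\lambda$ is a root of unity and $k$ is a
positive integer. It has to consist of
\begin{itemize}
\item one triple $(D,\lambda_D,1)$ with $\lambda_D^{N_D}=1$ for each component
$D$ of $V$, and
\item any number of triples with $k<\codim_XW$.
\end{itemize}
We denote by $k_P(\lambda)$ the largest $k$ such that the list contains a
triple $(W,\lambda,k)$ with $P\in W$, and we put $k_P(\lambda)=0$ if there is
none.
\end{dfn}

\begin{goal}\label{goal}
Given a prescription, find a form $\omega$ such that
$o_P(\omega,\lambda)=k_P(\lambda)$ for all $P$ and $\lambda$, up to additional
simple poles at integers.
\end{goal}

The additional poles are harmless because of \ref{M2}.

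\section{Construction of special divisors}\label{sec:special}

Fix a form $\omega_0$, and write $(N_i,\nu_i^0)$ for the numerical data of a
resolution of $(f,\omega_0)$. A pole of order $k$ requires $k$ intersecting
components with the same candidate pole. This coincidence has to survive when
$\omega_0$ is multiplied by hypercurvettes, which motivates the next notion.

\begin{dfn}
A \emph{balanced resolution} is a resolution of $(f,\omega_0)$ with a partition
$\cB$ of $T$ into \emph{clusters}, such that the $N_i$, the $\nu_i^0$, and the
coefficients of some negative divisor are constant on each cluster. For
$B\in\cB$ we denote the first two constants by $N_B$ and $\nu_B^0$. For
$P\in V$, let $k_B(P)$ be the largest number of components $E_i$, $i\in B$,
passing through one point of $\pi^{-1}(P)$.
\end{dfn}

An admissible resolution is balanced for the partition into singletons.

\begin{lemma}\label{lem:divisible}
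For $a=1,\dots,r$, let $W_a\subset V$ be a closed subvariety of codimension at
least $2$ in $X$, and let $d_a\in\Z_{\geq1}$. There is an admissible resolution
with distinct components $G_1,\dots,G_r$ such that $\pi(G_a)=W_a$ and the
multiplicity of $f$ along $G_a$ is a positive multiple of $d_a$.
\end{lemma}

\begin{proof}
We start from Lemma~\ref{lem:exist} and treat the indices in turn. Let $F$ be a
component with $\pi(F)=W_a$, along which $f$ has multiplicity $N>0$, and let $H$
be a hypercurvette. The fibers of $F\to W_a$ have positive dimension. By
\ref{H2}, some component $Z$ of $F\cap H$ maps onto $W_a$. By \ref{H1}, it is
smooth, has normal crossings with $E$, and lies in no component of $E$ other
than $F$.

Blow up $Z$, creating $F_1$. Then blow up $F\cap F_1$, creating $F_2$, then
$F\cap F_2$, and so on. Each $F_l$ maps onto $W_a$, and $f$ has multiplicity
$lN$ along it. Take $G_a:=F_{d_a}$. Later blow-ups change neither its image nor
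this multiplicity.
\end{proof}

\begin{example}\label{ex:smooth}
Let $f=x$ on $\C^2$ and perform these blow-ups with $F=\{x=0\}$ and $Z$ the
origin. The curve $x=y^d$ meets $F_d$ transversally. For
$\omega=(x-y^d)\,dx\wedge dy$ the data of $F_d$ are $(d,2d+1)$, and
\[
Z_0(f,\omega;s)=\frac1{2d+1+ds}\left(d-\frac12+\frac1{1+s}\right).
\]
If $d\geq2$, then $-2-\frac1d$ is a pole. So these divisors can carry poles
which have no relation with the singularities of $f$.
\end{example}

\begin{lemma}\label{lem:clusters}
In the situation of Lemma~\ref{lem:divisible}, let $1\leq k_a<\codim_XW_a$.
There is a balanced resolution with distinct clusters $B_1,\dots,B_r$ of
exceptional components such that $N_{B_a}$ is a positive multiple of $d_a$,
\[
k_{B_a}(P)=\begin{cases}k_a&\text{if }P\in W_a,\\0&\text{otherwise,}\end{cases}
\]
and all other clusters are singletons.
\end{lemma}

\begin{proof}
Take the resolution of Lemma~\ref{lem:divisible} and a very negative divisor
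$A$ on it. If $k_a=1$, the cluster $B_a$ consists of $G_a$ alone. For each $a$
with $k_a\geq2$, choose hypercurvettes $h_{a,1},\dots,h_{a,k_a}$ of class $A$,
and add all the $H_{a,i}$ to $E$. Here $\dim G_a\geq2$, so each
$G_a\cap H_{a,i}$ is irreducible by Bertini's theorem. Blow up the
intersections $G_a\cap H_{a,i}$ one after another, and let $B_a$ consist of the
resulting exceptional divisors $G_{a,1},\dots,G_{a,k_a}$.

The generic point of $G_a\cap H_{a,i}$ lies on no other component, and
$H_{a,i}$ has numerical data $(0,1)$. Hence, if $G_a$ has data $(N,\nu^0)$, all
the $G_{a,i}$ have data $(N,\nu^0+1)$. Their images lie in $W_a$.

The fibers of $G_a\to W_a$ have dimension at least $\codim_XW_a-1\geq k_a$. By
\ref{H2}, before the blow-ups some component of
$G_a\cap H_{a,1}\cap\dots\cap H_{a,k_a}$ maps onto $W_a$. At its generic point
only these divisors are present; let $x,y_1,\dots,y_{k_a}$ be their local
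equations. Over this point the composition of the blow-ups has a chart given by
$x=x'y_1\cdots y_{k_a}$, in which $G_{a,i}=\{y_i=0\}$. Therefore
$\bigcap_iG_{a,i}$ dominates $W_a$, and by properness it maps onto $W_a$. This
proves the formula for $k_{B_a}(P)$.

It remains to balance a negative divisor $A'$ on the new resolution. The
divisor of the pull-back of $h_{a,i}$ is effective, principal and supported on
$E$, so adding it to $A'$ gives again a negative divisor. By
\eqref{eq:curvette}, its coefficient along $G_{b,l}$ is the coefficient of
$G_b$ in $A$, increased by $1$ if $(b,l)=(a,i)$. Let $a'_{a,i}$ be the
coefficient of $G_{a,i}$ in $A'$, and let $c$ be the largest of these numbers.
Then
\[
A'+\sum_{a,i}(c-a'_{a,i})\divi\pi^*h_{a,i}
\]
is negative, and its coefficients are constant on each cluster.
\end{proof}

\section{Forms with prescribed poles}\label{sec:forms}

The special divisors provide candidate poles. The difficulty is that a
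candidate pole may cancel in \eqref{eq:zeta}, and that we have to exclude this
at every point $P$. This includes the points where the hypercurvettes are not
transversal to $\pi^{-1}(P)$.

\begin{thm}\label{thm:nocancel}
Fix a balanced resolution of $(f,\omega_0)$ and let $\cB_+$ be the set of
clusters with $N_B>0$. For each $B\in\cB_+$ choose $\lambda_B$ with
$\lambda_B^{N_B}=1$. Then there exist a non-zero regular function $g$ on $X$,
and pairwise distinct rational numbers $s_B$ with $\ee(s_B)=\lambda_B$, such
that the following holds.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{nc1} For every $P\in V$, the poles of $Z_P(f,g\omega_0;s)$ are
exactly the $s_B$ with $k_B(P)>0$, and the order of $s_B$ is $k_B(P)$.
\item\label{nc2} Assume that $X=\mathbb A^n$, $\omega_0=dx$, $f(0)=0$, that $f$
and the resolution are given over a number field $\Bbbk$, and that all clusters
are singletons. Then $g$ can instead be chosen over $\Bbbk$ in such a way that,
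for almost all $p$ and all $p$-adic fields $K\supset\Bbbk$, the real parts of
the poles of $Z_K(s)$ are among the $s_{\{i\}}$, and $s_{\{i\}}$ is a pole
whenever $E_i\cap\pi^{-1}(0)$ has a $\Bbbk$-point.
\end{enumerate}
\end{thm}

We postpone the proof to \S\ref{sec:proof}. The next example shows the kind of
form that it produces.

\begin{example}[continuing Example~\ref{ex:cusp}]
The curves $h_1=y^2+x^3$ and $h_2=y^2+x^3+x^2y$ meet $E_3$ at the same point,
transversally to $E_3$ and to each other. Blowing up this point gives a second
curve $E_4$ with $N=6$. For $\omega=xh_1h_2^2\,dx\wedge dy$ we have $\nu_3=25$
and $\nu_4=29$, and
\[
Z_0(f,\omega;s)=\frac1{25+6s}\left(\frac32+\frac1{1+s}+\frac1{29+6s}\right)
-\frac1{6(29+6s)}.
\]
The poles are $-1$, $-\frac{25}6$ and $-\frac{29}6$. They induce the three
eigenvalues of the cusp.
\end{example}

We can now reach Goal~\ref{goal}.

\begin{prop}\label{prop:prescribe}
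For every prescription and every form $\omega_0$, there is a form
$\omega=g\omega_0$ such that, for all $P\in V$,
\[
o_P(\omega,\lambda)=k_P(\lambda)\ \text{ if }\lambda\neq1,
\qquad k_P(1)\leq o_P(\omega,1)\leq\max\{1,k_P(1)\}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:clusters} to the triples $(W_a,\lambda_a,k_a)$ of the
second kind, with $d_a$ the order of $\lambda_a$, and put
$\lambda_{B_a}:=\lambda_a$. The strict transform of a component $D$ of $V$ is a
cluster by itself, and we assign $\lambda_D$ to it. To the remaining clusters
in $\cB_+$, which are singletons, we assign $1$. The result follows from
Theorem~\ref{thm:nocancel}\ref{nc1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=1,\dots,\mu$, consider the prescription formed by
\begin{itemize}
\item the triples $(D,\ee(t/N_D),1)$, for the components $D$ of $V$, and
\item all triples $(W,\lambda,k)$ such that $W$ is a component of
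$S_{\lambda,k}$ and $k<\codim_XW$.
\end{itemize}
It is finite by \ref{M1}. Let $\omega_t$ be given by
Proposition~\ref{prop:prescribe}. Each triple $(W,\lambda,k)$ in these lists
satisfies $W\subset S_{\lambda,k}$, where we use \ref{M3} for the first kind.
Together with \ref{M2}, this gives $o_P(\lambda)\leq j_P(\lambda)$.

Let $\lambda$ be an eigenvalue near $P$, and let $W$ be a component of
$S_{\lambda,1}$ through $P$. If $\codim_XW\geq2$, then $(W,\lambda,1)$ is in all
the lists. Otherwise $W$ is a component $D$ of $V$, and $\lambda^{N_D}=1$ by
\ref{M3}; since $N_D\leq\mu$, the triple $(D,\lambda,1)$ is in one of the lists.
In both cases $o_P(\lambda)\geq1$. In the same way $o_P(\lambda)\geq k$ if $P$
lies on a component of $S_{\lambda,k}$ of codimension greater than $k$. This
proves \ref{main-a} and~\ref{main-b}.

Let $D$ have multiplicity $\mu$, and let finitely many forms be given. At a
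general point of $D$ each of their zeta functions has the shape
$1/(\nu+\mu s)$, while there are $\mu$ eigenvalues. So at least $\mu$ forms are
needed.

Finally, for a fixed point $P$, apply Proposition~\ref{prop:prescribe} to the
triples $(D,1,1)$ and the triples
$(\{P\},\lambda,\min\{j_P(\lambda),n-1\})$, where $\lambda$ runs over the
eigenvalues near $P$. These include $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Take an admissible resolution of $(f,dx)$ over $\Bbbk$. The fiber $\pi^{-1}(0)$
has a $\Bbbk$-point, as one sees by lifting a general $\Bbbk$-line through the
origin. Blow up this point, creating $F\cong\mathbb P^{n-1}_\Bbbk$. For an
eigenvalue $\lambda$ near the origin, of order $d$, perform the blow-ups in the
proof of Lemma~\ref{lem:divisible}, with $Z$ a general $\Bbbk$-hyperplane of
$F$. We obtain a component $G_\lambda=F_d$ over the origin, along which $f$ has
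multiplicity divisible by $d$. It is birational to $Z\times\mathbb P^1$ over
$\Bbbk$, so it has $\Bbbk$-points, also after further blow-ups.

Repeat the whole procedure for each eigenvalue, including $1$. Assign $\lambda$
to $G_\lambda$ and $1$ to the other components, and apply
Theorem~\ref{thm:nocancel}\ref{nc2}.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item The motivic zeta function is given by the analogue of \eqref{eq:zeta} and
specializes to the topological one~\cite{dl:98}. The upper bounds in
Theorem~\ref{thm:nocancel}\ref{nc1} are read off from the formula, and the
lower bounds hold after specialization. Hence Theorem~\ref{thm:main} is also
valid for motivic zeta functions.
\item The obstructions found in~\cite{nv:12} when the semigroup condition fails
concern the particular class of forms defined there, whose divisors are adapted
to the resolution graph of $f$. Our forms are in general outside that class.
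\end{enumerate}
\end{remarks}

\section{Proof of Theorem~\ref{thm:nocancel}}\label{sec:proof}

Put $E_B:=\sum_{i\in B}E_i$ and $\Lambda:=\bigoplus_{B\in\cB}\Z E_B$. By
hypothesis there is a negative divisor $A\in\Lambda$. For $c\gg0$, the divisors
\begin{equation}\label{eq:classes}
cA\qquad\text{and}\qquad cA+E_B,\quad B\in\cB,
\end{equation}
are very negative \cite[Chapter~II, Theorem~7.6 and Exercise~7.5]{har}. They
generate $\Lambda$. We choose $n+1$ hypercurvettes in \emph{each} of these
classes, and we denote all of them by $h_j$, $j\in J$. Write
\[
\divi\pi^*h_j=\sum_{B\in\cB}a_{jB}E_B+H_j.
\]
The function $g$ will be
\[
g=\prod_{j\in J}h_j^{m_j},\qquad m=(m_j)_j\in\Z_{\geq0}^J.
\]

By \ref{H1}, the morphism $\pi$ and the divisor $E\cup\bigcup_jH_j$ form a
resolution of $(f,g\omega_0)$ for every $m$. From now on $E_j:=H_j$ for
$j\in J$, and the strata $E_I^\circ$ refer to subsets $I\subset T\sqcup J$. They
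are empty if $|I|>n$. Let $\cB'$ be the partition $\cB$ completed with the
singletons of $J$. The numerical data are constant on its clusters:
\[
\nu_B(m)=\nu_B^0+\sum_{j\in J}m_ja_{jB}\quad(B\in\cB),\qquad
(N_{\{j\}},\nu_{\{j\}}(m))=(0,m_j+1)\quad(j\in J).
\]
For $B\in\cB_+$ put $s_B(m):=-\nu_B(m)/N_B$.

\begin{step}\label{step:congr}
The set $\mathcal M$ of all $m\in\Z_{\geq0}^J$ such that
$\ee(s_B(m))=\lambda_B$ for every $B\in\cB_+$ is Zariski dense in $\C^J$.
\end{step}

\begin{proof}[Proof of Step~\ref{step:congr}]
The conditions prescribe $\nu_B(m)$ modulo $N_B$. Since the divisors
\eqref{eq:classes} generate $\Lambda$, there is a solution $m^0\in\Z^J$. Then
$\mathcal M$ contains all non-negative vectors congruent to $m^0$ modulo
$\prod_{B\in\cB_+}N_B$. These form a product of infinite subsets of $\C$.
\end{proof}

It is therefore enough to show that the remaining requirements hold for all
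$m\in\mathcal M$ outside a proper Zariski closed subset. We fix $B\in\cB_+$.
For $C\in\cB'\setminus\{B\}$, consider the affine linear function
\[
\alpha_C(m):=\nu_C(m)+N_Cs_B(m)=\nu_C(m)-\frac{N_C}{N_B}\nu_B(m).
\]

\begin{step}\label{step:general}
Any family of at most $n$ of the functions $\alpha_C$ has linearly independent
linear parts.
\end{step}

\begin{proof}[Proof of Step~\ref{step:general}]
Suppose that $\sum_{C\neq B}c_C\alpha_C$ is constant, with at most $n$ non-zero
coefficients. Put $c_B:=-\sum_{C\neq B}c_CN_C/N_B$. The coefficient of $m_j$
gives
\begin{equation}\label{eq:relation}
c_{\{j\}}+\sum_{C\in\cB}c_Ca_{jC}=0\qquad(j\in J).
\end{equation}
Each class in \eqref{eq:classes} has $n+1$ hypercurvettes, so one of them has
$c_{\{j\}}=0$. Hence the linear form $E_C\mapsto c_C$ on $\Lambda$ vanishes on
all the divisors \eqref{eq:classes}, and it is zero. Now \eqref{eq:relation}
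shows that $c_{\{j\}}=0$ for every $j$.
\end{proof}

In particular no $\alpha_C$ is constant. We discard the hyperplanes
$\alpha_C=0$, for all choices of $B$. The numbers $s_B(m)$ are then pairwise
distinct.

\begin{step}\label{step:indep}
Let $\varphi$ be a meromorphic function on $\C$ with a simple pole at $0$. For
a family $\varepsilon=(\varepsilon_C)_{C\neq B}$ of non-negative integers with
$|\varepsilon|:=\sum_C\varepsilon_C\leq n-1$, put
\[
\varphi^\varepsilon(m):=\prod_{C\neq B}\varphi(\alpha_C(m))^{\varepsilon_C}.
\]
These meromorphic functions on $\C^J$ are linearly independent over $\C$.
\end{step}

\begin{proof}[Proof of Step~\ref{step:indep}]
Consider a non-trivial linear combination, and choose an $\varepsilon$ occurring
in it with $|\varepsilon|$ maximal. Let $S$ be the set of $C$ with
$\varepsilon_C>0$, so that $|S|\leq n-1$. By Step~\ref{step:general}, the
equations $\alpha_C=0$, $C\in S$, define an affine subspace of codimension
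$|S|$ on which no other $\alpha_C$ is constant. The poles of $\varphi$ are
countable, so this subspace has a point $m^*$ at which all
$\varphi(\alpha_C)$, $C\notin S$, are holomorphic.

Complete the $\alpha_C$, $C\in S$, to affine coordinates centered at $m^*$, and
expand in Laurent series. The monomial
$\prod_{C\in S}\alpha_C^{-\varepsilon_C}$ occurs in $\varphi^\varepsilon$ with
non-zero coefficient. It can occur in $\varphi^{\varepsilon'}$ only if
$\varepsilon'_C\geq\varepsilon_C$ for all $C\in S$. For the terms of our
combination this forces $\varepsilon'=\varepsilon$, by maximality. So the
combination is not zero.
\end{proof}

Let $P\in V$ and $k:=k_B(P)$. By \eqref{eq:zeta}, the order of $s_B$ as a pole
of $Z_P(f,g\omega_0;s)$ is at most $k$, and there are no poles other than the
numbers $s_C$, $C\in\cB_+$. If $k\geq1$, the value at $s=s_B$ of
$(\nu_B+N_Bs)^kZ_P(f,g\omega_0;s)$ is
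\begin{equation}\label{eq:residue}
R_P(m):=\sum_{|I\cap B|=k}\chi\bigl(E_I^\circ\cap\pi^{-1}(P)\bigr)
\prod_{C\neq B}\alpha_C(m)^{-|I\cap C|}.
\end{equation}

\begin{step}\label{step:nonzero}
If $k\geq1$, the rational function $R_P$ is not identically zero.
\end{step}

\begin{proof}[Proof of Step~\ref{step:nonzero}]
Consider the sets $I$ with $|I\cap B|=k$ for which
\[
Y_I:=\pi^{-1}(P)\cap\bigcap_{l\in I}E_l
\]
is non-empty. They exist by the definition of $k$. Let $b\leq n$ be their
maximal cardinality, and take any of them with $|I|=b$.

The set $Y_I$ meets no $E_l$ with $l\notin I$. For $l\in B$ this follows from
the maximality of $k$, and for $l\notin B$ from the maximality of $b$. Hence
$Y_I=E_I^\circ\cap\pi^{-1}(P)$. Since $|J|>n$, some hypercurvette is disjoint
from $Y_I$. By \ref{H2}, the projective set $Y_I$ is finite, and so
$\chi(Y_I)>0$.

Thus \eqref{eq:residue} is a linear combination of the functions
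$\varphi^\varepsilon$ for $\varphi(z)=1/z$. The terms with $|\varepsilon|=b-k$
have non-negative coefficients, and at least one of these is positive. We
conclude by Step~\ref{step:indep}.
\end{proof}

The functions $P\mapsto k_B(P)$ and
$P\mapsto\chi(E_I^\circ\cap\pi^{-1}(P))$ are constructible. So only finitely
many rational functions $R_P$ arise as $B$ and $P$ vary. By
Steps~\ref{step:congr} and~\ref{step:nonzero}, there is an $m\in\mathcal M$
outside the discarded hyperplanes at which none of them vanishes. This
proves~\ref{nc1}.

\smallskip
We turn to \ref{nc2}. The hypercurvettes are now chosen over $\Bbbk$, and
Steps~\ref{step:congr}--\ref{step:indep} are unchanged. We write $l$ for the
cluster $\{l\}$, and $B=\{i\}$.

After inverting finitely many prime numbers in the ring of integers of $\Bbbk$,
the variety $Y$ extends to a smooth scheme, proper over affine space, and the
$E_l$, $l\in T\sqcup J$, extend to a relative simple normal crossing divisor.
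We may assume that the divisors of $f$, of the $h_j$ and of the Jacobian of
$\pi$ are still given by the same formulas. The excluded primes do not depend
on $m$.

Let $K\supset\Bbbk$ be a $p$-adic field, with $p$ not excluded and with residue
field $\mathbb F_q$. On each residue polydisc of $Y$, the functions $f$, $h_j$
and the Jacobian are units times monomials in suitable coordinates. Summing
over the polydiscs above the origin gives Denef's formula~\cite{de:87}:
\begin{equation}\label{eq:denef}
Z_K(s)=q^{-n}\sum_Ic_I\prod_{l\in I}\frac{q-1}{q^{\nu_l+N_ls}-1}.
\end{equation}
Here $c_I$ is the number of $\mathbb F_q$-points above the origin which lie on
the reduction of $E_l$ exactly for $l\in I$. So the real part of any pole is
one of the $s_l$. Moreover $s_i$ is a pole if and only if
\[
R_K(m):=\sum_{I\ni i}c_I\prod_{l\in I\setminus\{i\}}
\frac{q-1}{q^{\alpha_l(m)}-1}\neq0.
\]
There are infinitely many fields $K$, so a uniform statement is required.

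\begin{step}\label{step:uniform}
Assume that $E_i\cap\pi^{-1}(0)$ has a $\Bbbk$-point. Then there is a finite
union of affine hyperplanes, independent of $K$, such that $R_K(m)\neq0$ for
all $m\in\Z^J$ outside it.
\end{step}

\begin{proof}[Proof of Step~\ref{step:uniform}]
The reduction of the $\Bbbk$-point shows that $c_I>0$ for some $I\ni i$. By
Step~\ref{step:indep}, applied to $\varphi(z)=(q-1)/(q^z-1)$, the function
$R_K$ is not identically zero. Clearing denominators and collecting terms, we
get
\begin{equation}\label{eq:expsum}
R_K(m)\prod_{l\neq i}\bigl(q^{\alpha_l(m)}-1\bigr)
=\sum_{u\in U}\gamma_u\,q^{u(m)}.
\end{equation}
Here $U$ is the finite set of linear parts of the sums of distinct $\alpha_l$.
It does not depend on $K$, and the real numbers $\gamma_u$ are not all zero.

The $c_I$ are bounded by a fixed power of $q$. So each $\gamma_u$ is a Laurent
polynomial in $q^{1/N_i}$, whose exponents lie in a fixed finite set, and whose
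coefficients are integers bounded by a fixed power of $q$. Consequently, for a
fixed integer $\kappa$, the number $q^\kappa\gamma_u$ is an algebraic integer of
degree at most $N_i$, all of whose conjugates are bounded by a fixed power of
$q$. If it is not zero, its norm has absolute value at least $1$. Hence there
is a constant $\theta$, independent of $K$, such that
\[
\gamma_u=0\qquad\text{or}\qquad q^{-\theta}\leq|\gamma_u|\leq q^{\theta}.
\]

Suppose now that
\begin{equation}\label{eq:gap}
|u(m)-u'(m)|>2\theta+|U|\qquad\text{for all }u\neq u'\text{ in }U.
\end{equation}
Among the $u$ with $\gamma_u\neq0$, take the one for which $u(m)$ is largest.
Its term in \eqref{eq:expsum} has absolute value at least $q^{u(m)-\theta}$.
The sum of the other terms has absolute value at most
$|U|\,q^{u(m)-\theta-|U|}$, which is smaller. So $R_K(m)\neq0$, provided that no
$\alpha_l(m)$ vanishes.

Finally, each $u-u'$ is a non-zero linear form with values in
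$\frac1{N_i}\Z$ on $\Z^J$. So the integer points which violate \eqref{eq:gap}
lie on finitely many hyperplanes, independent of $K$.
\end{proof}

By Step~\ref{step:congr}, we can choose $m\in\mathcal M$ outside the
hyperplanes discarded earlier, and outside those given by
Step~\ref{step:uniform} for the various $i$. This proves \ref{nc2} and
completes the proof of the theorem.

\end{document}
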